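\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\frac{1}{\#\cS_{A,B}}\sum_{E\in\cS_{A,B}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Local torsion on elliptic curves of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given an elliptic curve $E/\Q$ and an integer $d\ge1$, call a prime $p$
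\emph{$d$-exceptional} for $E$ if $E(K)[p]\ne0$ for some extension $K/\Q_p$
with $[K:\Q_p]\le d$. We write $\pi_E^d(x)$ for the number of $d$-exceptional
primes up to $x$. This paper concerns the following prediction of David and
Weston \cite{DW}.

\begin{conjecture}\label{conj}
If $E$ has no complex multiplication, then $\pi_E^d(x)$ is a bounded function
of $x$ for each $d$.
\end{conjecture}

Let $\cS_{A,B}$ be the family of nonsingular equations
$E_{a,b}:y^2=x^3+ax+b$ with integers $|a|\le A$ and $|b|\le B$. The main
theorem of \cite{DW} states that the mean of $\pi_E^d(x)$ over $\cS_{A,B}$ is
$O(d^2)$ when $A,B\ge x^{7/4+\eps}$. Gamzon \cite{Gamzon} has since proved an
analogue for certain abelian surfaces, and Garnek \cite{Garnek} has refined the
local theory. We know of no later improvement of the range of $A,B$ or of the
dependence on $d$. We lower the exponent $7/4$ to $13/12$ and show that the
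true order in $d$ is $d/\log d$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $\eta>0$ with the following property. If
$x\ge2$ and
\begin{equation}\label{eq:range1}
A,B\ge x^{1+\eps},\qquad AB\ge x^{\frac{13}{6}+\eps},
\end{equation}
in particular if $A,B\ge x^{\frac{13}{12}+\eps}$, then for all $d\ge1$
$$\avg\pi_E^d(x)=\pi\bigl(\min(d,x)\bigr)+O_\eps(d^{1-\eta}).$$
\end{theorem}

Here $\pi$ is the prime counting function. For fixed $d$ we also obtain the
limit of the mean and the limiting distribution. Let $c_d(p)$ be the Haar
measure of the set of $(a,b)\in\Z_p^2$ for which $E_{a,b}$ is nonsingular and
has a point of order $p$ and of degree at most $d$ over $\Q_p$.

\begin{theorem}\label{thm:limit}
Fix $d\ge1$ and $\eps>0$. The series $C_d=\sum_pc_d(p)$ converges. Let
$x\to\infty$, with $A,B$ satisfying either \eqref{eq:range1} or
\begin{equation}\label{eq:range2}
A,B\ge x^{\frac12+\eps},\qquad AB\ge x^{\frac94+\eps}.
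\end{equation}
Then the mean of $\pi_E^d(x)$ over $\cS_{A,B}$ tends to $C_d$. For each
$m\ge0$, the proportion of curves with $\pi_E^d(x)=m$ tends to the coefficient
of $z^m$ in $\prod_p\bigl(1-c_d(p)+c_d(p)z\bigr)$.
\end{theorem}

Together the two theorems give $C_d\sim d/\log d$. For the usual ordering by
height, where $A=X^{1/3}$ and $B=X^{1/2}$, they cover primes up to
$X^{10/27-\eps}$, compared with $X^{4/21-\eps}$ in the theorem of \cite{DW}.

We start, as \cite{DW} does, from the fact that $E$ is a canonical lift modulo
$p^2$ at a large exceptional prime. This confines $a^3/b^2$ to a set of about
$\sqrt p$ classes modulo $p^2$. Our boxes can have sides barely longer than the
square root of the modulus, and the difficulty is to show that they do not
concentrate on this set. For $T\subseteq(\Z/p^2)^\times$ put
$$N_p(T;A,B)=\#\{(a,b)\in\Z^2: 1\le a\le A,\ 1\le b\le B,\ p\nmid ab,\
a^3b^{-2}\in T\},$$
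and write $N_p(t;A,B)$ when $T=\{t\}$. We prove two estimates.

\begin{theorem}\label{thm:one}
For all primes $p\ge5$, all $t\in(\Z/p^2)^\times$ and all $A,B\ge1$,
$$N_p(t;A,B)\ll_\eps p^\eps(AB)^{1/3}+AB/p^2.$$
\end{theorem}

\begin{theorem}\label{thm:many}
For every $\eps>0$ there is an $\eta>0$ such that
$$N_p(T;A,B)\ll_\eps AB/p^{1+\eta}$$
whenever $\#T\le\sqrt p$, $A,B\ge p^{1+\eps}$ and $AB\ge p^{13/6+\eps}$.
\end{theorem}

For prime moduli the congruence $a^3\equiv tb^2$ was studied in
\cite{CSZ,CCGHSZ}. The proof of Theorem~\ref{thm:one} follows the plan of
Lewko's proof \cite{Lewko} of the Szemer\'edi--Trotter theorem over arbitrary
fields (see also Miao and Xie \cite{MX}). One interpolates with an extra slope
variable, deduces vanishing to high order, and counts common zeros with a
derivative. Over $\F_p$ that method is limited to degrees below $p$, and a box
of side $p$ already fills the plane. To work modulo $p^2$ we pass to an
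Artin--Schreier cover and adjoin a variable built from Fermat quotients. This
variable obeys a differential equation, in the spirit of Buium's
$p$-derivations \cite{Buium} and of Heath-Brown's treatment of Heilbronn's sum
\cite{HB}.

Theorem~\ref{thm:one} alone gives the exponent $9/8$. To reach $13/12$ we show
that many classes can be rich in solutions only if the solutions have large
common divisors, and we remove these by a descent. Passing to an extremal
subset with a common divisor is an idea familiar from \cite{KM,GW}. Related
congruences between intervals and arbitrary sets are treated in \cite{BS}.

Conjecture~\ref{conj} remains open, and we do not claim that $13/12$ is
optimal. Some restriction on $A$ is to be expected: the curves with $a=0$
should have about $\sqrt x/\log x$ exceptional primes up to $x$ on average,
which would rule out every exponent below $1/2$.

Section~\ref{sec:local} reduces local torsion to congruences.
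Theorems~\ref{thm:one} and~\ref{thm:many} are proved in
Sections~\ref{sec:cubic} and~\ref{sec:gcd}, and Theorems~\ref{thm:main}
and~\ref{thm:limit} in Section~\ref{sec:avg}. Section~\ref{sec:def} records
the consequence for deformation theory and companion forms.

\section{Exceptional primes}\label{sec:local}

Throughout this section $p\ge5$. We use two known results. The first refines
\cite[Section 3]{DW}.

\begin{lemma}[{\cite[Theorem 1.2]{Garnek}}]\label{lem:garnek}
Let $E/\Q_p$ have good reduction, and let $f$ be the least degree over $\Q_p$
of a point of order $p$. If $f<p-1$, then the reduction of $E$ is ordinary,
$E$ is its canonical lift modulo $p^2$, and $f$ is the order of $a_p(E)$ in
$\F_p^\times$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 1.9]{Lenstra}}]\label{lem:lenstra}
There are $O(\sqrt p\log^2p)$ isomorphism classes of elliptic curves over
$\F_p$ with any given trace of Frobenius.
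\end{lemma}

Let $n_d(p)$ be the number of integers $r$ with $0<|r|<2\sqrt p$ whose order
in $\F_p^\times$ is at most $d$. The values $r=\pm1$ are always counted.

\begin{proposition}\label{prop:local}
Let $p>d+1$. There is a set $T_{d,p}\subseteq(\Z/p^2)^\times$ with
$\#T_{d,p}\ll n_d(p)\sqrt p\log^2p$ such that, if $p$ is $d$-exceptional for
$E_{a,b}$ with $a,b\in\Z$, then one of the following holds:
\begin{enumerate}
\item[(i)] $p\nmid ab$ and $a^3b^{-2}\in T_{d,p}$;
\item[(ii)] $p\mid a$ and $p\mid b$;
\item[(iii)] one of $a,b$ is divisible by $p^2$, the other is prime to $p$,
and $a_p(E_{a,b})$ has order at most $d$ in $\F_p^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (ii) fails, and suppose first that $p\mid4a^3+27b^2$, so that
$p\nmid ab$. If $p^2\nmid4a^3+27b^2$, then over an unramified extension
$E_{a,b}$ is a Tate curve whose parameter has valuation $1$. Every point of
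order $p$ then has ramification degree at least $p-1>d$, a contradiction. Hence
$a^3b^{-2}\equiv-27/4\pmod{p^2}$, and we put this class in $T_{d,p}$.

Otherwise Lemma~\ref{lem:garnek} applies. By Lemma~\ref{lem:lenstra} the
$j$-invariant of the reduction takes $O(n_d(p)\sqrt p\log^2p)$ values.
Isomorphisms between ordinary curves over $\bar\F_p$ lift to their canonical
lifts over the Witt vectors of length two, where they act by
$(a,b)\mapsto(u^4a,u^6b)$. If $p\nmid ab$, the $j$-invariant of the reduction
therefore determines $a^3b^{-2}$ modulo $p^2$, which gives (i). If $p\mid a$,
lifting an automorphism of order $3$ gives $u^4a=a$ with $u^4-1$ a unit, so
$p^2\mid a$. If $p\mid b$, an automorphism of order $4$ gives $p^2\mid b$ in
the same way.
\end{proof}

\begin{lemma}\label{lem:traces}
For $P\ge3$ we have
$$\sum_{P<p\le2P}\bigl(n_d(p)-2\bigr)\ll\min(P^{3/2},d^2P^{1/2})\le dP.$$
\end{lemma}

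\begin{proof}
There are $O(\sqrt P)$ integers $r$ with $2\le|r|<2\sqrt{2P}$. For each of
them the nonzero integer $\prod_{f\le d}(r^f-1)$ has $O(\min(P,d^2))$ prime
factors in $(P,2P]$.
\end{proof}

\section{A cuspidal cubic modulo $p^2$}\label{sec:cubic}

Fix $p\ge5$ and put $\Omega=\bar\F_p$. Consider the ring
$$R=\Omega[s,\sigma,X,Y]\big/
\bigl(X^p-X-\sigma^2+s^2,\ Y^p-Y-\sigma^3+s^3\bigr).$$
It is \'etale and free over $\Omega[s,\sigma]$, with basis $X^iY^j$ for
$0\le i,j<p$. Every nontrivial $\F_p$-linear combination of $\sigma^2-s^2$ and
$\sigma^3-s^3$ has degree $2$ or $3$ in $\sigma$, hence a pole of order prime
to $p$. By Artin--Schreier theory $R$ is a domain, and its fraction field $L$
has degree $p^2$ over $\Omega(s,\sigma)$. The derivation
$$D=\partial_s+2s\,\partial_X+3s^2\partial_Y+\psi\,\partial_Z,\qquad
\psi=6s^2Y^{p-1}-6s\sigma X^{p-1},$$
kills both defining equations. It therefore acts on $R[Z]$ and on $L[Z]$.

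\begin{lemma}\label{lem:coprime}
Let $1\le e<p$, and let $\omega\in L[Z]$ be nonzero of degree at most $e$.
Then some $\Omega$-linear combination of $D\omega,\dots,D^e\omega$ is coprime
to $\omega$ in $L[Z]$.
\end{lemma}

\begin{proof}
The derivation $D^p$ kills $s,\sigma,X,Y$, so it vanishes on $L$. Write $\psi$
as a polynomial in $s$ with coefficients in $\Omega[\sigma,X-s^2,Y-s^3]$, a
ring on which $D$ vanishes. We have $D^{p-1}s^n=-s^{n-p+1}$ if
$n\equiv-1\pmod p$, and $D^{p-1}s^n=0$ otherwise. Hence
$$D^{p-1}\psi=6s^p(\sigma-s^p)\ne0,$$
and so $\psi\notin D(L)$.

Let $\phi=Z^h+\phi_1Z^{h-1}+\cdots$ be an irreducible factor of $\omega$, of
multiplicity $j$. Then $D\phi$ has degree less than $h$, and its coefficient of
$Z^{h-1}$ is $h\psi+D\phi_1$. This is nonzero because $0<h<p$, so
$\phi\nmid D\phi$. Since
$D^j\omega\equiv j!\,(D\phi)^j(\omega/\phi^j)\pmod\phi$ and $j\le e<p$, we get
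$\phi\nmid D^j\omega$. Thus each $\phi$ excludes a proper subspace of the
coefficient space $\Omega^e$. As $\Omega$ is infinite, the lemma follows.
\end{proof}

For $u\in\Z$ let $\delta(u)\in\F_p$ be the class of $(u-u^p)/p$. It depends
only on $u$ modulo $p^2$, and together with $u$ modulo $p$ it determines $u$
modulo $p^2$. We define two kinds of $\Omega[s]$-algebra maps
$R[Z]\to\Omega[s]$. For $\gamma=(\gamma_1,\gamma_2)\in(\Z/p^2)^2$ let
$$\iota_\gamma:(\sigma,X,Y,Z)\longmapsto
\bigl(s,\ \gamma_1,\ \gamma_2,\ 3s\,\delta(\gamma_1)-2\delta(\gamma_2)\bigr).$$
For $\lambda\in(\Z/p^2)^2$ choose a lift $(\lambda_1,\lambda_2)\in\Z^2$, and
set
$$f_1=\lambda_1+s^2,\qquad f_2=\lambda_2+s^3,\qquad
g_i=\frac{f_i(s^p)-f_i(s)^p}{p}\in\Z[s].$$
Then let
$$\ell_\lambda:(\sigma,X,Y,Z)\longmapsto
\bigl(s^p,\ f_1,\ f_2,\ 3s^pg_1-2g_2\bigr).$$
All images are read modulo $p$. Both maps respect the equations of $R$.

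\begin{lemma}\label{lem:maps}
Let $F\in R[Z]$.
\begin{enumerate}
\item $\ell_\lambda(DF)=\frac{d}{ds}\ell_\lambda(F)$.
\item If $u\in\Z$ and $\gamma\equiv\lambda+(u^2,u^3)\pmod{p^2}$, then
$\ell_\lambda(F)$ and $\iota_\gamma(F)$ take the same value at $s=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to check the generators, and only $F=Z$ needs a computation. We
have $g_1'=2s^{2p-1}-2sf_1^{p-1}$ and $g_2'=3s^{3p-1}-3s^2f_2^{p-1}$. Hence
modulo $p$
$$(3s^pg_1-2g_2)'=6s^2f_2^{p-1}-6s^{p+1}f_1^{p-1}=\ell_\lambda(\psi),$$
which is (1). From $u^p\equiv u-p\delta(u)\pmod{p^2}$ we get
$$g_1(u)=\delta(\gamma_1)-2u\,\delta(u),\qquad
g_2(u)=\delta(\gamma_2)-3u^2\delta(u)$$
in $\F_p$. The terms in $\delta(u)$ cancel in $3ug_1(u)-2g_2(u)$, which
gives (2).
\end{proof}

\begin{proposition}\label{prop:poly}
Let $U\subseteq\Z/p^2$ have elements that are distinct modulo $p$. Let
$\Gamma,\Lambda\subseteq(\Z/p^2)^2$ satisfy $\gamma-(u^2,u^3)\in\Lambda$ for
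all $\gamma\in\Gamma$ and $u\in U$. Let $e,r$ be integers with
$$1\le e\le r,\qquad 7r<\#U,\qquad 6\,\#\Lambda\le pre,$$
and suppose that each class modulo $p$ contains at most $e$ elements of
$\Gamma$. Then $r\,\#\Gamma\le27p^2e^2$.
\end{proposition}

\begin{proof}
Note that $r<p$. The monomials
$$X^iY^js^h\sigma^lZ^m\qquad(0\le i,j<p,\quad0\le h<r,\quad0\le l,m\le e)$$
span a subspace of $R[Z]$ of dimension $p^2r(e+1)^2$. Each $\ell_\lambda$ maps
this subspace to polynomials of degree less than $6p(e+1)$. Since
$6p(e+1)\#\Lambda<p^2r(e+1)^2$, the subspace contains an $\omega\ne0$ with
$\ell_\lambda(\omega)=0$ for all $\lambda\in\Lambda$.

Let $\gamma\in\Gamma$. By Lemma~\ref{lem:maps}, $\iota_\gamma(D^j\omega)$
vanishes at the reduction of each $u\in U$. The operator $D$ raises the total
degree in $s,\sigma,Z$ by at most $2$, so
$\deg\iota_\gamma(D^j\omega)\le r+2e+2j$. For $j\le2r$ this is less than
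$\#U$. Therefore
\begin{equation}\label{eq:vanish}
\iota_\gamma(D^j\omega)=0\qquad(\gamma\in\Gamma,\ 0\le j\le2r).
\end{equation}

Let $\omega_1\in R[Z]$ be the combination supplied by Lemma~\ref{lem:coprime}.
Put $h=\deg_Z\omega$ and $n=2h+1\le3e$, and note that $\deg_Z\omega_1\le h$.
The Sylvester map
\begin{equation}\label{eq:sylvester}
(F,G)\longmapsto F\omega+G\omega_1\qquad(\deg_ZF\le h,\ \deg_ZG<h)
\end{equation}
takes values in the polynomials of degree less than $n$. It is given by an
$n\times n$ matrix over $R$, and it is injective over $L$. Its determinant
$\Theta\in R$ is thus nonzero. We compare the zeros and poles of $\Theta$,
regarding $L$ as a function field in one variable over $\Omega(s)$.

The pole divisor of $\sigma$ has degree $p^2$, and the pole divisors of $X$ and
$Y$ are $2/p$ and $3/p$ times that of $\sigma$. Give $s,\sigma,X,Y,Z$ the
weights $0,1,2/p,3/p,0$. Then $\omega$ has weight at most $e+5$, and $D$ raises
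weights by at most $3$. All entries of the matrix therefore have weight at most
$4e+5\le9e$. So the pole divisor of $\Theta$ has degree at most $9enp^2$.

For $P\in\F_p^2$ let $\cO_P$ be the localization of $R$ at the kernel of the
map $R\to\Omega[s]$ given by $\sigma\mapsto s$ and $(X,Y)\mapsto P$. As $R$ is
\'etale over $\Omega[s,\sigma]$, this is a discrete valuation ring containing
$\Omega(s)$, with uniformizer $s-\sigma$ and residue field $\Omega(s)$. It is
stable under $D$. Let $m_P\le e$ be the number of $\gamma\in\Gamma$ reducing
to $P$. For each such $\gamma$ the Taylor map
$$\theta_\gamma:\cO_P[Z]\to Q:=\Omega(s)[\xi]/(\xi^r),\qquad
F\mapsto\sum_{j<r}\iota_\gamma(D^jF)\frac{\xi^j}{j!},$$
is a ring homomorphism, and it kills $\omega$ and $\omega_1$ by
\eqref{eq:vanish}. Its restriction to $\cO_P$ does not depend on $\gamma$,
sends $s-\sigma$ to $\xi$, and is an isomorphism on residue fields. This
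restriction therefore identifies $\cO_P/(s-\sigma)^r$ with $Q$.

The elements $\theta_\gamma(Z)$ have the distinct constant terms
$3s\,\delta(\gamma_1)-2\delta(\gamma_2)$, so their differences are units of
$Q$. By Lagrange interpolation, any $\min(m_P,n)$ of the maps $\theta_\gamma$
define a surjection from the polynomials of degree less than $n$ over $\cO_P$
onto $Q^{\min(m_P,n)}$. This surjection factors through the cokernel of
\eqref{eq:sylvester} over $\cO_P$, whose length is $\ord_P\Theta$. Hence
$$\ord_P\Theta\ge r\min(m_P,n)\ge\frac{rm_Pn}{3e}.$$
Summing over $P$ gives $rn\,\#\Gamma/(3e)\le9enp^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that $A$ and $B$ are integers. Write $N=N_p(t;A,B)$. Fixing one
variable gives
\begin{equation}\label{eq:trivial}
N\le\min\bigl(2A\lceil B/p^2\rceil,\ 3B\lceil A/p^2\rceil\bigr).
\end{equation}
We first show that
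\begin{equation}\label{eq:large}
N\ll(AB)^{1/3}+AB/p^2\qquad\text{if }AB\ge p^{3/2}.
\end{equation}
By \eqref{eq:trivial} we may suppose that $A,B\le p^2$. A solution satisfies
$(a,b)\equiv(tu^2,tu^3)\pmod{p^2}$ with $u=b/a$. Let $U$ contain one such $u$
from each class modulo $p$ that occurs, and put $V=\#U\le\min(p,2A,3B)$.

If two distinct solutions have parameters $u$ and $u+pw$, they differ by
$p(h,l)$ with $(h,l)\equiv tw(2u,3u^2)\pmod p$. So $0<|h|<A/p$ and
$0<|l|<B/p$, and the pair $(h,l)$ determines $u$ modulo $p$. Comparing each
solution with the chosen one in its class, we get $N\le V+4AB/p^2$.

Suppose that $V\ge8$. Let $\Gamma$ and $\Lambda$ be $t^{-1}$ times the images
modulo $p^2$ of the integer boxes $[1,A]\times[1,B]$ and $(-A,A)\times(-B,B)$.
Take
$$r=\lfloor V/8\rfloor\ge V/16,\qquad e=\lceil400AB/(pV)\rceil+1.$$
Then $pre\ge25AB\ge6\,\#\Lambda$. A class modulo $p$ contains at most
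$$(A/p+1)(B/p+1)\le1+6AB/(pV)\le e$$
elements of $\Gamma$. If $e>r$, then $V\ll(AB/p)^{1/2}$, which is at most
$(AB)^{1/3}+AB/p^2$. If $e\le r$, then Proposition~\ref{prop:poly} gives
$VAB\ll p^2+(AB/V)^2$. In that case
$V\ll p^2/(AB)+(AB)^{1/3}\ll(AB)^{1/3}$. This proves \eqref{eq:large}.

The theorem is trivial for $AB\le p^\eps$. If $p^\eps<AB<p^{3/2}$, choose an
integer $j\le3/\eps$ with $p^{3/2}\le(AB)^j\le p^3$. Multiplying $j$ solutions
coordinatewise, and using the divisor bound and \eqref{eq:large}, we find
$$N^j\ll_\eps p^\eps N_p(t^j;A^j,B^j)\ll p^\eps(AB)^{j/3}.$$
The theorem follows on taking $j$th roots.
\end{proof}

\section{Common divisors}\label{sec:gcd}

We prove Theorem~\ref{thm:many} by studying the limiting exponents of a
sequence of counterexamples. To keep the two variables on an equal footing, we
let $t(a,b)=a^ib^{-j}\in(\Z/p^2)^\times$, where $(i,j)$ may be either $(3,2)$
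or $(2,3)$.

\begin{definition}
A quadruple $(\alpha,\beta,v,\rho)\in[0,\frac54]^2\times\R^2$ is
\emph{admissible} if, for one of the two choices of $t$ and for $p$ in some
sequence of primes tending to infinity, there are nonempty sets $S$ of pairs
$(a,b)$ of positive integers prime to $p$ with
\begin{equation}\label{eq:adm}
\begin{gathered}
a\le p^{\alpha+o(1)},\qquad b\le p^{\beta+o(1)},\\
\#S\ge p^{\alpha+\beta-\rho-o(1)},\qquad\#S\ge p^{v-o(1)}\,\#t(S).
\end{gathered}
\end{equation}
It is \emph{minimal} if, in addition, no other admissible
$(\alpha',\beta',v,\rho)$ has $\alpha'\le\alpha$ and $\beta'\le\beta$.
\end{definition}

Thus $\rho$ measures the sparseness of $S$ in its box, and $v$ the mean size
of a fibre of $t$. Admissibility is symmetric in $\alpha$ and $\beta$. By a
diagonal argument the admissible quadruples form a closed set. In particular,
each of them can be made minimal by decreasing $\alpha$ and $\beta$.

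\begin{lemma}\label{lem:basic}
If $(\alpha,\beta,v,\rho)$ is admissible, then:
\begin{enumerate}
\item $v\le\min(\alpha,\beta)$;
\item $3v\le\alpha+\beta$;
\item $4v\le\rho$, provided that $\alpha,\beta<\frac25$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:trivial}. Part (2) follows from
Theorem~\ref{thm:one}, since $\alpha+\beta<3$. In (3), for large $p$ the
congruence $a_1^ib_2^j\equiv a_2^ib_1^j\pmod{p^2}$ is an equality. Each fibre
of $t$ therefore lies in a set $\{(a_0m^j,b_0m^i):m\ge1\}$. A positive
proportion of $S$ then has $m\ge p^{v-o(1)}$. For a given $m$ there are at most
$p^{\alpha+\beta+o(1)}m^{-5}$ pairs, so $\#S\le p^{\alpha+\beta-4v+o(1)}$.
\end{proof}

The next result is the step of the descent. We write $y_+=\max(y,0)$.

\begin{proposition}\label{prop:step}
Let $(\alpha,\beta,v,\rho)$ be minimal with $\beta>\rho$, and put
$\tau=\alpha+\beta-v-\rho$. There are real numbers $\kappa,\mu,\varphi$ with
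$\beta-\rho\le\mu\le\kappa\le\beta$ and $\varphi\ge0$ such that
$(\alpha,\beta-\kappa,v-\varphi,\rho+\mu-\kappa)$ is admissible and
\begin{align}
\lceil n/2\rceil\mu+\lfloor n/2\rfloor\varphi&\le\tau+(n\kappa-2)_+
\qquad(n\ge1),\label{eq:path}\\
2\mu&\le\tau+(2\kappa-2)_+.\label{eq:path2}
\end{align}
\end{proposition}

\begin{proof}
Take sets $S$ as in \eqref{eq:adm}. We have $\tau>0$ by
Lemma~\ref{lem:basic}(1). If $t$ has more than $\lceil p^\tau\rceil$ fibres on
$S$, we keep only the $\lceil p^\tau\rceil$ largest. Then \eqref{eq:adm} still
holds, and $\#t(S)\le p^{\tau+o(1)}$. Call a subset of $S$ \emph{large} if it
has at least $p^{-o(1)}\#S$ elements. The properties so far persist when we
pass to a subsequence of the primes or to large subsets.

\emph{The common divisor.} Consider the numbers $\kappa\in[0,\beta]$ for which,
along some subsequence, there are positive integers
$g(a)\ge p^{\beta-\kappa-o(1)}$ with $g(a)\mid b$ for all $(a,b)$ in a large
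subset. These numbers include $\beta$, and they form a closed set by a diagonal
argument. Take the least one, and pass to the corresponding subsequence and
subsets. By dyadic pigeonholing and the minimality of $\kappa$ we may assume
that $g(a)=p^{\beta-\kappa+o(1)}$. Define functions on $S$ by
$$k=b/g(a)\le p^{\kappa+o(1)},\qquad u=t(a,g(a))=tk^j.$$
Note that $u$ depends only on $a$, and that the pairs $(t,k)$ and $(u,k)$
determine each other. Pigeonholing again, we may assume that the sizes of the
fibres of $u$ on $S$ agree up to a factor of $2$.

Give $S$ the uniform probability measure. We claim that for each $\eta>0$ there
is an $\eta'>0$ such that, for both $w=t$ and $w=u$ and all large $p$,
\begin{equation}\label{eq:spread}
\sum_c\ \max_{h\ge p^\eta}\Prob(w=c\text{ and $h$ divides $k$})\le p^{-\eta'}.
\end{equation}
If not, then along a subsequence there is a large subset on which $k$ is
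divisible by an integer $h(w)\ge p^\eta$. We may assume that
$h(w)=p^{\lambda+o(1)}$ with $\eta\le\lambda\le\kappa$. If $w=u$, the function
$g(a)h(u)$ of $a$ contradicts the choice of $\kappa$. If $w=t$, discard from
the subset the fibres of $t$ of less than half the mean size, and apply the map
$(a,b)\mapsto(a,b/h(t))$. This map is at most $p^{\lambda+o(1)}$ to one, and it
sends each fibre of $t$ injectively into a fibre of $t$. Its image shows that
$(\alpha,\beta-\lambda,v,\rho)$ is admissible, contrary to minimality. This
proves \eqref{eq:spread}.

\emph{The smaller box.} Let $H$ denote Shannon entropy, with logarithms to base
$p$. After passing to a subsequence, the limits
$$\mu=\lim H(k\mid u),\qquad\varphi=\lim H(k\mid t)$$
exist. From now on we omit terms $o(1)$ in relations between entropies. We have
$$\kappa\ge\mu\ge H(k\mid a)=H(a,b)-H(a)\ge\beta-\rho.$$
Let $S_1=\{(a,g(a)):(a,b)\in S\}$. Then
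$$\log_p\#S_1\ge H(a)\ge H(a,b)-\mu\ge\alpha+\beta-\rho-\mu.$$
Since $u$ is nearly uniform, $\log_p\#t(S_1)=H(u)$. Hence
\begin{align*}
\log_p\frac{\#S_1}{\#t(S_1)}&\ge H(a\mid u)\ge H(a\mid u,k)=H(a,b\mid t,k)\\
&=H(a,b\mid t)-\varphi\ge v-\varphi.
\end{align*}
So $(\alpha,\beta-\kappa,v-\varphi,\rho+\mu-\kappa)$ is admissible.

\emph{The inequalities.} View $S$ as the edge set of a bipartite multigraph, in
which an element joins its value of $t$ to its value of $u$ and has label $k$.
Fix $n$. Choose a vertex $w_0$ with the distribution of $t$, or with that of
$u$. Then walk for $n$ steps, each time along a uniformly chosen edge at the
current vertex. Let $w_1,\dots,w_n$ be the vertices reached and
$k_1,\dots,k_n$ the labels used. Each edge of the walk is uniformly distributed
on $S$, and $w_{l-1}$ and $k_l$ determine $w_l$. Therefore
\begin{equation}\label{eq:chain}
H(k_1,\dots,k_n\mid w_0)=\sum_{l=1}^nH(k_l\mid w_{l-1}).
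\end{equation}
A step from the $u$ side contributes $\mu$ to this sum, and a step from the $t$
side contributes $\varphi$.

Fix $\eta>0$ and $m<l$. Condition on the first $l-1$ steps, and sum over the
$p^{o(1)}$ divisors of $k_m$. By \eqref{eq:spread} we get
$\Prob(\gcd(k_m,k_l)\ge p^\eta)\le p^{-\eta'+o(1)}$. So with probability
$1-o(1)$ the products $K_1=k_1k_3\cdots$ and $K_2=k_2k_4\cdots$ satisfy
\begin{equation}\label{eq:coprime}
\gcd(K_1,K_2)\le p^{n^2\eta}.
\end{equation}

We have $(K_1/K_2)^j\equiv(w_n/w_0)^{\pm1}\pmod{p^2}$, so the endpoints leave
at most three classes for $K_1/K_2$. A class modulo $p^2$ contains at most
$1+2Y_1Y_2/p^2$ positive reduced fractions with numerator at most $Y_1$ and
denominator at most $Y_2$. Indeed, when the corresponding lattice points are
ordered by slope, consecutive ones span with the origin triangles of area at
least $p^2/2$ and with disjoint interiors. Here we may take
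$Y_1Y_2=p^{n\kappa+o(1)}$. By the divisor bound, given $w_0$ and $w_n$ there
are at most $p^{(n\kappa-2)_++n^2\eta+o(1)}$ tuples $(k_1,\dots,k_n)$
satisfying \eqref{eq:coprime}. The remaining $p^{O(1)}$ tuples have total
probability $o(1)$, so they contribute $o(1)$ to the entropy. Letting
$\eta\to0$, we conclude that \eqref{eq:chain} is at most
$H(w_n)+(n\kappa-2)_+$.

For a walk ending on the $t$ side we have $H(w_n)\le\tau$, which gives
\eqref{eq:path}. For a walk of length $2$ ending on the $u$ side we have
$$H(w_2)=H(u,k)-\mu=H(t,k)-\mu\le\tau+\varphi-\mu,$$
which gives \eqref{eq:path2}.
\end{proof}

The rest of the argument consists of linear inequalities.

\begin{corollary}\label{cor:step}
Let $(\alpha,\beta,v,\rho)$ be minimal with $\beta>\rho$. Put
$\tau=\alpha+\beta-v-\rho$ and $\nu=\alpha-v$, and assume that
\begin{enumerate}
\item[(a)] $2v>\alpha+2\beta-2$ or $v>\alpha+\beta+\rho-2$;
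\item[(b)] $5\nu\le2+\beta-\rho$.
\end{enumerate}
Then $\tau\le2\nu$. Moreover there is an admissible quadruple
$(\alpha,\beta',v-\varphi,\rho-\chi)$, with $0\le\varphi\le\nu$, $\chi\ge0$ and
$\beta'\le\rho-\chi$, for which one of the following holds:
\begin{enumerate}
\item[(I)] $\chi\ge\frac32\varphi$;
\item[(II)] $\chi\ge\frac23(1-\tau+\varphi)$ and $\frac54\varphi+\tau>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:step}, and put $\chi=\kappa-\mu$ and
$\beta'=\beta-\kappa$. From $\mu\ge\beta-\rho$ we get $\beta'\le\rho-\chi$ and
$\tau\le\mu+\nu$.

Suppose that $\kappa>1$. Lemma~\ref{lem:basic}(1) and \eqref{eq:path} with
$n=2$ give
$$v-\beta+\kappa\le\varphi\le\nu+2\kappa-2,$$
so $2v\le\alpha+2\beta-2$. Also \eqref{eq:path2} gives
$2(\beta-\rho)\le\tau+2\beta-2$, so $v\le\alpha+\beta+\rho-2$. This contradicts
(a). Hence $\kappa\le1$, and \eqref{eq:path} and \eqref{eq:path2} give
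$\mu+\varphi\le\tau$ and $2\mu\le\tau$. It follows that $\varphi\le\nu$,
$\mu\le\nu$ and $\tau\le2\nu$. With (b) we obtain
\begin{equation}\label{eq:nu}
4\nu\le5\nu-\mu\le2.
\end{equation}

Assume that (I) fails. Write $L_n$ for the left side of \eqref{eq:path}. As
$\mu>0$, there is a least $n$ with $L_n>\tau$, and $n\ge3$. For this $n$ the
inequality \eqref{eq:path} reads
$$2\le\tau+n\kappa-L_n=\tau+\lfloor n/2\rfloor(\mu-\varphi)+n\chi.$$
If $n=3$, then $\mu\le\tau-\varphi$ gives $\chi\ge\frac23(1-\tau+\varphi)$.
Together with $\chi<\frac32\varphi$ this is (II). If $n\ge4$, then
$\chi<\frac32\varphi$ and $L_{n-1}\le\tau\le\mu+\nu$ give
\begin{gather*}
2<\nu+(\lfloor n/2\rfloor+1)\mu+2\lceil n/2\rceil\varphi,\\
(\lfloor n/2\rfloor-1)\mu+(\lceil n/2\rceil-1)\varphi\le\nu.
\end{gather*}
For $n=4$ these imply $2<5\nu-\mu$. For $n\ge5$ the coefficients of $\mu$ and
$\varphi$ in the first line are at most three times those in the second, so
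$2<4\nu$. Both conclusions contradict \eqref{eq:nu}.
\end{proof}

\begin{lemma}\label{lem:small}
No admissible quadruple satisfies $\min(\alpha,\beta)\le\rho<\frac25$ and
$v\ge\frac14$.
\end{lemma}

\begin{proof}
We may assume that such a quadruple is minimal and that $\alpha\le\beta$.
Lemma~\ref{lem:basic}(3) forces $\beta>\rho$. We have
$\alpha+\beta+\rho-2<\frac1{20}<v$ and $\nu<\frac3{20}$, so
Corollary~\ref{cor:step} applies. The resulting quadruple has
$\alpha,\beta',\rho-\chi<\frac25$ and $v-\varphi>\frac1{10}$. This contradicts
Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{lemma}\label{lem:descent}
Let $0<w\le\frac1{12}$. No admissible quadruple satisfies
\begin{equation}\label{eq:region}
\min(\alpha,\beta)\le\rho\le1,\qquad
\max(\alpha,\beta)\le\tfrac{13}{12}+\tfrac w2,\qquad v\ge\tfrac23\rho+w.
\end{equation}
\end{lemma}

\begin{proof}
Such quadruples form a compact set. If it is nonempty, choose a member with
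$\alpha+\beta$ least and with $\alpha\le\beta$. It is minimal, and
Lemma~\ref{lem:basic}(2) forces $\beta>\rho$.

We check the hypotheses of Corollary~\ref{cor:step}. Condition (b) holds
because $\nu\le\rho/3\le\frac13$. Suppose that (a) fails, so that
$2v\le\alpha+2\beta-2$ and $v\le\alpha+\beta+\rho-2$. Adding four times the
first inequality to the second, and using $\alpha\le\rho$, gives
$9v\le6\rho+9\beta-10$. Then $w\le\beta-\frac{10}9\le\frac w2-\frac1{36}$,
which is impossible.

So the corollary applies, and $\tau\le2\nu$. Since $v\ge\frac23\rho\ge2\nu$, we
also have $\tau\le\beta-v\le\beta-2\nu$. As $\beta\le\frac98$, it follows that
$$\tfrac54\varphi+\tau\le\tfrac54\nu+\tfrac3{16}\cdot2\nu
+\tfrac{13}{16}(\beta-2\nu)=\tfrac{13}{16}\beta<1.$$
Thus (I) holds, and the new quadruple again satisfies \eqref{eq:region}. But
$\beta'\le\rho<\beta$, which contradicts our choice.
\end{proof}

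\begin{proof}[Proof of Theorem~\ref{thm:many}]
If the theorem fails for some $\eps$, there is a sequence of data $(p,T,A,B)$
satisfying its hypotheses, with $p\to\infty$ and
$N_p(T;A,B)\ge AB\,p^{-1-o(1)}$. Theorem~\ref{thm:one} then gives
$AB\le p^{9/4+o(1)}$. Along a subsequence we have $A=p^{\alpha+o(1)}$ and
$B=p^{\beta+o(1)}$, with $\alpha,\beta>1$ and
$\frac{13}6<\alpha+\beta\le\frac94$. Put
$$v=\alpha+\beta-\tfrac32=\tfrac23+w,$$
so that $0<w\le\frac1{12}$. Then $(\alpha,\beta,v,1)$ is admissible, and
$$\alpha+\beta\le v+\tfrac32,\qquad\alpha+\beta+\max(\alpha,\beta)<2v+2.$$
These two inequalities survive when $\alpha$ and $\beta$ are decreased with $v$
fixed. We may therefore assume that the quadruple is minimal and that
$\alpha\le\beta$.

Now $\tau\le\frac12$ and $\alpha\le\frac{13}{12}+\frac w2$, while $\beta>1$ by
Lemma~\ref{lem:basic}(2). Condition (a) of Corollary~\ref{cor:step} holds. So
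does (b), because
$$5\nu-(\beta-1)\le4\alpha+1-5v\le2-3w.$$
In case (I) the new quadruple satisfies \eqref{eq:region}, contrary to
Lemma~\ref{lem:descent}. In case (II) we have $\varphi>\frac25$ and hence
$\chi>\frac35$. Then $\beta'\le1-\chi<\frac25$ and
$v-\varphi\ge2v-\alpha>\frac14$, contrary to Lemma~\ref{lem:small}.
\end{proof}

\section{Averaging}\label{sec:avg}

Each $a$ gives at most two singular equations. Hence $\#\cS_{A,B}\asymp AB$ for
$A,B\ge1$, and $\#\cS_{A,B}\sim4AB$ as $A,B\to\infty$. We first bound the
contribution of the large primes.

\begin{proposition}\label{prop:tail}
For every $\eps>0$ there is an $\eta\in(0,\frac14]$ such that, under
\eqref{eq:range1} and for $d+2\le y\le x$,
$$\avg\bigl(\pi_E^d(x)-\pi_E^d(y)\bigr)\ll_\eps dy^{-\eta}+x^{-\eps}.$$
The same bound holds under \eqref{eq:range2}, with an implied constant that may
also depend on $d$.
\end{proposition}

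\begin{proof}
If $\eta$ is small enough, then $N_p(T;A,B)\ll_\eps AB\,p^{-1-2\eta}$ whenever
$5\le p\le x$ and $\#T\le\sqrt p$. Under \eqref{eq:range1} this is
Theorem~\ref{thm:many}, and under \eqref{eq:range2} it follows from
Theorem~\ref{thm:one}.

Let $y<p\le x$ and apply Proposition~\ref{prop:local}. We can cover
$\pm T_{d,p}$ by $O(n_d(p)\log^2p)$ sets of size at most $\sqrt p$. Case (i)
therefore accounts for $O_\eps(n_d(p)AB\,p^{-1-\eta})$ curves. Cases (ii) and
(iii) account for $O(AB/p^2)$ curves with $ab\ne0$. By Lemma~\ref{lem:traces}
and dyadic summation, the curves with $ab\ne0$ contribute
$O_\eps(dy^{-\eta})$ to the mean.

There remain $O(A+B)$ curves with $ab=0$. They contribute $O(x/A+x/B)$, which
suffices under \eqref{eq:range1}. Under \eqref{eq:range2} we count more
carefully. Case (ii) occurs for $O((A+B)/p)$ of these curves. In case (iii) the
reduction is ordinary with $j$-invariant $0$ or $1728$, so its trace $r$
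satisfies $4p=r^2+3m^2$ or $4p=r^2+4m^2$ for some integer $m$. Only
$O(\sqrt x)$ primes $p\le x$ allow $r=\pm1$ here. By Lemma~\ref{lem:traces},
only $O(d^2\sqrt x)$ primes allow any other $r$. These curves therefore
contribute $O_d(\sqrt x/A+\sqrt x/B)=O_d(x^{-\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is trivial if $x<d+2$. Otherwise it follows from
Proposition~\ref{prop:tail} with $y=d+2$.

For the lower bound let $5\le p\le\min(d,x)$. If $E$ has good ordinary
reduction at $p$, then the kernel of reduction on $E[p]$ is a group of order
$p$ that is stable under the Galois group of $\Q_p$. Its nonzero points have
degree at most $p-1$, so $p$ is $d$-exceptional. By Lemma~\ref{lem:lenstra},
only $O(p^{3/2}\log^2p)$ pairs in $\F_p^2$ give a singular or supersingular
curve. Since $A,B\ge p$, these account for a proportion $O(p^{-1/2}\log^2p)$ of
$\cS_{A,B}$. The mean is therefore at least
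$\pi(\min(d,x))-O(\sqrt d\log^2(2d))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Over the locus $4a^3+27b^2\ne0$ the points of order $p$ form a finite \'etale
scheme. By Krasner's lemma, the isomorphism class of its fibre is a locally
constant function of $(a,b)\in\Z_p^2$ on this locus. The set defining $c_d(p)$
therefore has boundary of measure zero.

Fix $y$. As $A,B\to\infty$, the coefficient pairs of $\cS_{A,B}$ become
equidistributed in $\prod_{p\le y}\Z_p^2$. So the distribution of $\pi_E^d(y)$
tends to that of a sum of independent Bernoulli variables with parameters
$c_d(p)$, $p\le y$, and its mean tends to $\sum_{p\le y}c_d(p)$.

Proposition~\ref{prop:tail} now gives $\sum_{p>y}c_d(p)\ll_{d,\eps}y^{-\eta}$
for $y\ge d+2$, so $C_d$ is finite. It also shows that replacing $\pi_E^d(y)$
by $\pi_E^d(x)$ changes the mean, and the proportion of curves with any given
value, by $O_{d,\eps}(y^{-\eta}+x^{-\eps})$. The theorem follows on letting
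first $x$ and then $y$ tend to infinity.
\end{proof}

\section{Deformation theory}\label{sec:def}

Let $p\ge7$ be a prime of good reduction for $E$. By
\cite[Proposition 5.3]{DW}, which rests on work of Mazur and Gross, the
following conditions are equivalent:
\begin{enumerate}
\item $H^0(\Q_p,\Sym^2E[p])\ne0$;
\item $a_p(E)=\pm1$, and the newform of $E$ has a companion form modulo $p$;
\item $p$ is $2$-exceptional for $E$.
\end{enumerate}
As explained in \cite[Section 5]{DW}, for a curve without complex
multiplication the first condition holds at all but finitely many of the primes
where the deformation theory of $E[p]$ is obstructed. Theorem~\ref{thm:limit}
with $d=2$ gives the following improvement of \cite[Theorem 1.3]{DW}.

\begin{corollary}
Let $x\to\infty$, with $A,B$ satisfying \eqref{eq:range1} or
\eqref{eq:range2}. Then the number of good primes $7\le p\le x$ at which these
conditions hold has bounded mean over $\cS_{A,B}$. In particular this is so for
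$A,B\ge x^{\frac{13}{12}+\eps}$.
\end{corollary}

\end{document}
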